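\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\dps}{\Delta(\Pi_n)/S_n}
\newcommand{\dwreath}{\Delta(B_{2n})/S_2\wr S_n}
\DeclareMathOperator{\st}{st}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{examp}{Example}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Shelling and partitioning two quotient complexes]
{Short Proofs of Shellability and Partitionability for Two Quotient Complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short, self-contained proofs of Hersh's theorems that the quotient
complex $\dwreath$ is lexicographically shellable and that $\dps$ is
partitionable. The shelling is read off from the descents of perfect
matchings. For the partitioning, we encode each face by a word and assign
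it to the facet obtained by ranking the suffixes of that word. This one
rule replaces the chain-labelling, the analysis of non-shelling steps and
the partitionings of links in the original argument.

It follows that the multiplicity $b_S(n)$ of the trivial representation in
the rank-selected homology of $\Pi_n$ counts an explicit set of
permutations. We also recover Hanlon's theorem that
$b_{\{1,\dots,i\}}(n)=0$, and the Cohen-Macaulay property of
$k[x_1,\dots,x_{2n}]^{S_2\wr S_n}$ over every field.
\end{abstract}

\maketitle

\section{Introduction}

Write $[n]=\{1,\dots,n\}$, let $B_n$ be the lattice of subsets of $[n]$,
and let $\Pi_n$ be the lattice of set partitions of $[n]$, in which a
partition with $b$ blocks has rank $n-b$. When a group $G$ acts by
automorphisms on a finite graded poset $P$ with $\hat0$ and $\hat1$, the
orbits of chains in $P\setminus\{\hat0,\hat1\}$ are the faces of a boolean
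cell complex $\Delta(P)/G$. The main results of Hersh's paper \cite{He1}
concern two such complexes: $\dwreath$ has a lexicographic shelling, and
$\dps$, which is not shellable for $n\ge8$, has a partitioning. We shall
reprove both, as Theorems \ref{shelling} and \ref{partitioning}.

The partitioning is much the harder of the two. In \cite{He1} one first
builds a chain-labelling with three-part labels and determines where it
fails to give a shelling. The failures are repaired by partitioning
increasingly general subcomplexes of links, using a recursive notion of
similar blocks and an evolving permutation, and the repairs are then merged.
Hersh simplified the second half of this argument in \cite{He2}, for the
different complex $\Delta(B_{lm})/S_l\wr S_m$. Hanlon and Hersh \cite{HH}
applied the partitioning and extended it to Young subgroups. We know of no
other construction. Ours needs no order on facets and no links, and it
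treats all faces alike. It consists of three short lemmas about words.

Several ingredients are borrowed. The description of faces by trees, and by
balls and bars, is used in \cite{He1}. Ordering the children of each node
lexicographically is the classical way of putting a rooted tree in canonical
form \cite{AHU}. Lemma \ref{fiber} is the known description of the words
with a given suffix array \cite{BIST}, \cite{KTV}, which is closely related
to the bijection of Gessel and Reutenauer \cite{GR}. Hersh's rule for links,
which compares the orders in which successive slots receive bars, is a
precursor of our descent set. What appears to be new is Lemma \ref{key}: a
word is the canonical form of a tree exactly when the permutation ranking
its suffixes is.

The shelling of $\dwreath$ is deduced in \cite{He1} from a general
criterion, $CC$-shellability for balanced complexes, which builds on
\cite{BW} and \cite{Ko}; see also \cite{Hu}. We neither use nor reprove that
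criterion. We keep Hersh's order on facets, show directly that it is a
shelling, and obtain the $CC$-conditions afterwards. The essential point is
that an orbit of a Young subgroup on perfect matchings has only one locally
minimal element. This is also a case of the theory of quasiparabolic sets of
Rains and Vazirani \cite{RV}; we prove it in a paragraph.

Section \ref{critsec} records an elementary test for shellings, and Section
\ref{wreathsec} applies it to $\dwreath$. Sections \ref{wordsec} and
\ref{partsec}, which are independent of these, give the partitioning for
$\dps$. Sections \ref{trivsec} and \ref{invtsec} derive the applications
made in \cite{He1}.

We end the introduction with terminology. Let $P$ have rank $d+1$. The
{\bf support} of a face of $\Delta(P)/G$ is the set of ranks in any chain
representing it, and the {\bf facets} are the faces of support $[d]$. The
empty chain counts as a face. A facet $F$ has exactly one face of each
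support $S\subseteq[d]$, denoted $F|_S$. It is obtained by deleting the other
ranks from a chain representing $F$.

\begin{defn}
A {\bf partitioning} is a choice of a set $D(F)\subseteq[d]$ for each facet
$F$, such that every face lies in exactly one of the intervals
$$[F|_{D(F)},F]=\{F|_S : D(F)\subseteq S\subseteq[d]\}.$$
\end{defn}

\begin{defn}[Bj\"orner \cite{Bj}]
A {\bf shelling} is a total order on the facets in which each facet after the
first meets the union of its predecessors in a pure subcomplex of
codimension one.
\end{defn}

\section{A shelling condition in terms of descent sets}\label{critsec}

The following is a form of the usual description of shellings by minimal new
faces.

\begin{lem}\label{crit}
Order the facets of $\Delta(P)/G$, and let sets $D(F)\subseteq[d]$ satisfy
the following conditions.
\begin{enumerate}
\item[(a)] If $r\in D(F)$, then $F|_{[d]\setminus\{r\}}$ lies in a facet
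earlier than $F$.
\item[(b)] A face of support $S$ lies in at most one facet $F$ with
$D(F)\subseteq S$.
\end{enumerate}
Then $F$ is the first facet containing $F|_S$ if and only if
$D(F)\subseteq S$, and the order is a shelling.
\end{lem}

\begin{proof}
By (a), the first facet $F$ containing a given face of support $S$ has
$D(F)\subseteq S$. By (b), no other facet containing it does. Hence the faces
of any facet $F$ that lie in earlier facets are exactly those contained in
$F|_{[d]\setminus\{r\}}$ for some $r\in D(F)$.
\end{proof}

\section{Shelling $\dwreath$ lexicographically}\label{wreathsec}

Here $d=2n-1$. Call the sets $\{2i-1,2i\}$ {\bf rows}, so that $S_2\wr S_n$
consists of the permutations of $[2n]$ sending rows to rows. A saturated
chain in $B_{2n}$ is recorded by the permutation
$\sigma=\sigma_1\cdots\sigma_{2n}$ listing the elements in the order they are
inserted. Match the positions $x$ and $y$ when $\{\sigma_x,\sigma_y\}$ is a
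row. Two saturated chains lie in the same orbit exactly when they give the
same matching. Thus the facets $F_\mu$ are indexed by the perfect matchings
$\mu$ of $[2n]$, which we regard as involutions without fixed points.

Following \cite{He1}, {\bf label} each facet by the lexicographically
smallest permutation in its orbit, and order the facets lexicographically by
label. The label of $F_\mu$ carries $2i-1,2i$, in that order, on the pair of
$\mu$ with the $i$th smallest left endpoint. Its first $j$ letters determine,
and are determined by, the face $F_\mu|_{[j]}$, so this is a
chain-labelling. Put
$$D(\mu)=\{r\in[2n-1] : \mu(r)>\mu(r+1)\text{ and }\mu(r)\ne r+1\}.$$

\begin{examp}
For $n=2$ the labels are $1234$, $1324$, $1342$. The matchings, in one-line
notation, are $2143$, $3412$, $4321$, and the sets $D(\mu)$ are $\emptyset$,
$\{2\}$, $\{1,3\}$.
\end{examp}

\begin{thm}[Hersh]\label{shelling}
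The lexicographic order is a shelling of $\dwreath$. The minimal new face of
$F_\mu$ is $F_\mu|_{D(\mu)}$.
\end{thm}

\begin{proof}
We check the two conditions of Lemma \ref{crit}.

(a) Let $\sigma$ be the label of $F_\mu$, let $r\in D(\mu)$, and obtain
$\sigma'$ from $\sigma$ by exchanging the letters in positions $r$ and $r+1$.
The two chains differ only at rank $r$, so it suffices to find a permutation
smaller than $\sigma$ in the orbit of $\sigma'$. If $\mu(r+1)<r$, then the
pair containing $r+1$ begins before the pair containing $r$. Hence
$\sigma_{r+1}<\sigma_r$, and $\sigma'$ itself will do. Otherwise the
positions $r<r+1<\mu(r+1)<\mu(r)$ of $\sigma$ carry $2i-1,\,2i+1,\,2i+2,\,2i$
for some $i$. Exchanging rows $i$ and $i+1$ in $\sigma'$ gives a permutation
which carries $2i-1,\,2i+1,\,2i,\,2i+2$ there and agrees with $\sigma$
elsewhere. It is smaller than $\sigma$.

(b) Cut $[2n]$ after each element of $S$ to obtain intervals $I_1,\dots,I_k$,
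and let
$$I_{ab}=\{x\in I_a:\mu(x)\in I_b\}.$$
The sets $\sigma(I_a)$ are the successive differences of a chain
representing $F_\mu|_S$, and $|I_{ab}|$ counts the elements of $\sigma(I_a)$
whose row partner is in $\sigma(I_b)$. So the numbers $|I_{ab}|$ depend only
on the face $F_\mu|_S$. We show that they determine $\mu$ when
$D(\mu)\subseteq S$. This hypothesis says that
\begin{equation}\label{local}
\text{if $x,x+1\in I_a$, then $\mu(x)<\mu(x+1)$ or $\mu$ matches $x$ with
$x+1$.}
\end{equation}
In particular, the index of the interval containing $\mu(x)$ weakly increases
as $x$ runs through $I_a$. Thus $I_{a1},\dots,I_{ak}$ are consecutive,
possibly empty, subintervals of $I_a$, and they are determined by their
sizes. For $a\ne b$, \eqref{local} forces $\mu$ to map $I_{ab}$ onto $I_{ba}$
in increasing order. If $x$ is the least element of $I_{aa}$ and $y=\mu(x)$,
then $\mu(y-1)>x=\mu(y)$, so \eqref{local} gives $y=x+1$. Removing this pair
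and repeating, we see that $\mu$ matches the elements of $I_{aa}$ in
consecutive pairs. Hence $\mu$ is determined.
\end{proof}

The theorem in \cite{He1} also asserts that the labelling satisfies the three
conditions defining a $CC$-shelling. We recall each as we verify it. A
{\bf topological descent} of a facet $F$ is a rank $r$ such that
$F|_{[d]\setminus\{r\}}$ lies in an earlier facet. By Lemma \ref{crit}, the
topological descents of $F_\mu$ are the elements of $D(\mu)$.

\begin{prop}
The shelling of Theorem \ref{shelling} is a $CC$-shelling.
\end{prop}

\begin{proof}
{\it Increasing chain condition.} Let $\tau$ have support $S=[i]\cup\{j\}$,
where $0\le i<j\le 2n$ and the rank $2n$ of $\hat1$ is omitted from supports.
Among the faces of support $[j]$ containing $\tau$, the lexicographically
first, and no other, should extend to a facet with no topological descent
strictly between $i$ and $j$. The first facet containing $\tau$ gives such an
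extension, by Lemma \ref{crit}. If $F_\mu$ is any such extension, then
\eqref{local} holds for all the intervals $I_a\subseteq[j]$. The argument for
(b) shows that $\tau$ determines the pairs of $\mu$ lying inside $[j]$, and
these determine $F_\mu|_{[j]}$.

{\it Crossing condition.} Let $F'$ precede $F$, with $F'|_S=F|_S$,
$[r]\subseteq S$ and $F'|_{[r+1]}\ne F|_{[r+1]}$, and suppose that
$[d]\setminus S$ is not an interval. Let $t$ be the least element of $S$
above $r$. We need the face of $F$ omitting just the ranks $r+1,\dots,t-1$ to
lie in an earlier facet. As in \cite{He1}, choose chains representing $F'$
and $F$ that agree at the ranks in $S$, and follow the first up to rank $t$
and the second afterwards. The resulting facet contains the required face.
Its label begins with the same $r+1$ letters as that of $F'$, so it precedes
$F$.

{\it Multiple-face-overlap condition.} This asks that certain faces shared by
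$F$ with earlier facets lie in codimension one faces of $F$ that are also
shared with earlier facets. In a shelling, all such faces do.
\end{proof}

\section{Encoding the faces of $\dps$ by words}\label{wordsec}

In this section and the next two, $n\ge2$ and $d=n-2$.

\subsection{Trees and words}

A chain $\hat0=u_0<u_1<\cdots<u_k=\hat1$ in $\Pi_n$ determines a rooted tree.
Its nodes are the sets occurring as blocks in the chain, ordered by
inclusion. The {\bf height} of a node is the least $h$ for which it is a
block of $u_h$. The leaves are the singletons, and every other node has at
least two children, all of smaller height. Two chains lie in the same
$S_n$-orbit exactly when there is a height-preserving isomorphism between
their trees.

By a {\bf word} we mean a sequence $w=w_1\cdots w_{n-1}$ whose set of letters
is $[k]$ for some $k$. We always set $w_0=w_n=\infty$. Place balls
$1,\dots,n$ in a row, with bar $i$, of height $w_i$, between balls $i$ and
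$i+1$. Removing the bars of height at most $h$ leaves a partition $u_h$ of
the balls into intervals. Let $F(w)$ be the face given by the chain
$u_0<\cdots<u_k$; we say that $w$ {\bf represents} it.

The words representing a given face are obtained from its tree by ordering
the children of each node in all possible ways. Given such an ordering,
attach the empty string to each leaf, and attach the string
$$v_1\,h\,v_2\,h\cdots h\,v_m$$
to a node of height $h$ whose children, in order, have strings
$v_1,\dots,v_m$. The word is the string at the root.

The rank of $u_h$ is the number of bars removed, so the words representing
facets are the permutations of $[n-1]$. For such a permutation $\pi$ and for
$S\subseteq[n-2]$, define the word $\pi^S$ by
$$\pi^S_i=1+|\{r\in S:r<\pi_i\}|.$$
If $r$ is the $h$th smallest element of $S$, then $\pi^S_i\le h$ exactly when
$\pi_i\le r$. Therefore
\begin{equation}\label{restrict}
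F(\pi^S)=F(\pi)|_S.
\end{equation}

\subsection{One word for each face}

The {\bf suffix} of $w$ at ball $i\in[n]$ is
$s_i=w_i\cdots w_{n-1}\infty$. We compare suffixes lexicographically. Each
contains $\infty$ only as its last letter, so none is a prefix of another.
For $i\in[n-1]$, let $p(i)$ be the largest $j$ with $0\le j<i$ and
$w_j\ge w_i$.

\begin{defn}
A word $w$ is {\bf sorted} if $s_{p(i)+1}<s_{i+1}$ for all $i\in[n-1]$.
\end{defn}

Bar $i$ separates two adjacent children of a node of height $w_i$, and their
leftmost balls are $p(i)+1$ and $i+1$. So $w$ is sorted exactly when, at every
node, the suffixes at the leftmost balls of the children increase from left
to right.

\begin{lem}\label{canon}
Every face of $\dps$ is represented by exactly one sorted word.
\end{lem}

\begin{proof}
Take any word representing the face, and a node of height $h>0$. Let its
children have strings $v_1,\dots,v_m$, and let $t_1,\dots,t_m$ be the
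suffixes at their leftmost balls. Then $t_j=v_j\,h\,t_{j+1}$ for $j<m$, while
$t_m$ begins with $v_m$ followed by a letter larger than $h$. All letters of
$v_1,\dots,v_m$ are smaller than $h$. So if $v_j\ne v_{j+1}$, then $t_j$ and
$t_{j+1}$ compare as $v_j\infty$ and $v_{j+1}\infty$ do. If $v_j=v_{j+1}$,
then $t_j<t_{j+1}$ holds outright when $j=m-1$, and follows from
$t_{j+1}<t_{j+2}$ when $j<m-1$. Hence
$$t_1<\cdots<t_m\quad\Longleftrightarrow\quad
v_1\infty\le\cdots\le v_m\infty.$$
Working upward from the leaves, we can order the children of each node so
that the condition on the right holds. By induction on height, this condition
determines the string at every node, including the root.
\end{proof}

\section{Partitioning $\dps$ by ranking suffixes}\label{partsec}

\begin{defn}
The {\bf suffix standardization} $\st(w)$ of a word $w$ is the permutation
$\pi$ of $[n-1]$ such that $\pi_i<\pi_j$ if and only if $s_i<s_j$.
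\end{defn}

Since $\pi_n=\infty$, this equivalence holds for all $i,j\in[n]$. Two
suffixes of $\pi$ are compared by their first letters, so the suffixes of
$\pi$ are in the same relative order as those of $w$. Note also that
$w_i<w_j$ implies $\pi_i<\pi_j$.

\begin{lem}\label{key}
A word $w$ is sorted if and only if $\st(w)$ is sorted.
\end{lem}

\begin{proof}
Let $\pi=\st(w)$. We keep the notation $s_i$ and $p(i)$ for $w$, and let
$q(i)$ be the largest $j$ with $0\le j<i$ and $\pi_j>\pi_i$. Then $\pi$ is
sorted exactly when $s_{q(i)+1}<s_{i+1}$ for all $i\in[n-1]$.

Suppose that $w$ is sorted. For $q(i)<j\le i$ we have
$w_j\le w_i\le w_{q(i)}$, and so $q(i)\le p(j)<j$. Hence the sequence
$i,p(i),p(p(i)),\dots$ reaches $q(i)$. Each step from $j$ to $p(j)$ satisfies
$s_{p(j)+1}<s_{j+1}$, and therefore $s_{q(i)+1}<s_{i+1}$.

Suppose that $\pi$ is sorted, and let $j=p(i)$. For $j<l<i$ we have
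$w_l<w_i$, and so $\pi_l<\pi_i$. If $\pi_j>\pi_i$, it follows that $j=q(i)$,
so $s_{j+1}<s_{i+1}$. Otherwise $j\ge1$ and $s_j<s_i$. Since $w_j\ge w_i$,
these two suffixes must begin with the same letter, and deleting it again
gives $s_{j+1}<s_{i+1}$.
\end{proof}

For a permutation $\pi$ of $[n-1]$, let $\varphi(r)$ be the letter following
$r$ in $\pi_1\cdots\pi_{n-1}\infty$, so that $\varphi(\pi_i)=\pi_{i+1}$. Put
$$D(\pi)=\{r\in[n-2]:\varphi(r)>\varphi(r+1)\}.$$

\begin{lem}[cf.\ \cite{BIST}, \cite{KTV}]\label{fiber}
The words $w$ with $\st(w)=\pi$ are exactly the words $\pi^S$ with
$D(\pi)\subseteq S\subseteq[n-2]$.
\end{lem}

\begin{proof}
If $\st(w)=\pi$, then $w_i$ is a weakly increasing function of $\pi_i$, so
$w=\pi^S$ for a unique $S$. Let $r\in[n-2]\setminus S$, and write $r=\pi_i$
and $r+1=\pi_j$. Then $s_i<s_j$ and $w_i=w_j$, so $s_{i+1}<s_{j+1}$. This
says that $\varphi(r)<\varphi(r+1)$. Thus $D(\pi)\subseteq S$.

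Conversely, let $w=\pi^S$ with $D(\pi)\subseteq S$. We show that
$\pi_i<\pi_j$ implies $s_i<s_j$ for $i,j\in[n]$, by downward induction on
$j$. We have $w_i\le w_j$, and we are done if the inequality is strict, as it
is when $j=n$. If $w_i=w_j$, then none of $\pi_i,\pi_i+1,\dots,\pi_j-1$ lies
in $S$, so none lies in $D(\pi)$. Hence
$\pi_{i+1}=\varphi(\pi_i)<\varphi(\pi_j)=\pi_{j+1}$. By induction
$s_{i+1}<s_{j+1}$, and so $s_i<s_j$.
\end{proof}

\begin{thm}\label{partitioning}
The complex $\dps$ is partitionable. Specifically, its set of faces is the
disjoint union of the intervals $[F(\pi)|_{D(\pi)},F(\pi)]$, where $\pi$ runs
over the sorted permutations of $[n-1]$.
\end{thm}

\begin{proof}
By Lemma \ref{canon}, $w\mapsto F(w)$ is a bijection from sorted words to
faces, under which the sorted permutations correspond to the facets. By
Lemmas \ref{key} and \ref{fiber}, $(\pi,S)\mapsto\pi^S$ is a bijection from
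the pairs with $\pi$ sorted and $D(\pi)\subseteq S\subseteq[n-2]$ to the
sorted words. By \eqref{restrict}, the composite bijection sends $(\pi,S)$ to
$F(\pi)|_S$.
\end{proof}

\begin{examp}
The orbit of the chain $12|3|45|67|8<123|45|678<12345|678$ in $\Pi_8$ has
support $\{3,5,6\}$ and sorted word $w=1231412$. The suffixes beginning with
$1$ satisfy $s_1<s_6<s_4$, and those beginning with $2$ satisfy $s_2<s_7$.
So $\pi=\st(w)=1463725$. The values $\varphi(1),\dots,\varphi(7)$ are
$4,5,7,6,\infty,3,2$, giving $D(\pi)=\{3,5,6\}$. Thus $F(w)$ is the minimal
face assigned to $F(\pi)$.
\end{examp}

\section{The multiplicity of the trivial representation}\label{trivsec}

Let $\alpha_S$ be the permutation representation of $S_n$ on chains of
support $S$ in $\Pi_n$, and let $\beta_S$ be its representation on the top
reduced homology of the subposet of elements with rank in $S$. Stanley
\cite{St} showed that
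$\beta_S=\sum_{T\subseteq S}(-1)^{|S\setminus T|}\alpha_T$, and he asked
about the multiplicity $b_S(n)$ of the trivial representation in $\beta_S$.

\begin{cor}\label{bs}
The multiplicity $b_S(n)$ is the number of sorted permutations $\pi$ of
$[n-1]$ with $D(\pi)=S$.
\end{cor}

\begin{proof}
The multiplicity of the trivial representation in $\alpha_T$ is the number of
faces of $\dps$ of support $T$. By Theorem \ref{partitioning}, this is the
number of sorted $\pi$ with $D(\pi)\subseteq T$. Now apply
inclusion-exclusion.
\end{proof}

\begin{examp}
For $n=5$ the sorted permutations are $1234$, $1243$, $1324$, $1342$, $1423$.
Their sets $D(\pi)$ are $\emptyset$, $\{3\}$, $\{2\}$, $\{2,3\}$, $\{1,3\}$.
So $b_S(5)=1$ for these five sets, and $b_S(5)=0$ otherwise.
\end{examp}

\begin{cor}[Hanlon \cite{Ha}]
If $1\le i\le n-2$, then $b_{[i]}(n)=0$.
\end{cor}

\begin{proof}
Suppose that $\pi$ is sorted and $D(\pi)=[i]$. The word $w=\pi^{[i]}$, with
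letters $w_j=\min(\pi_j,i+1)$, is sorted and has $\st(w)=\pi$. Iterating $p$
from any $j\in[n-1]$ leads to $0$, so $s_1<s_{j+1}$. Hence $\pi_1=1$, and
$$\pi_2=\varphi(1)>\varphi(2)>\cdots>\varphi(i+1)\ge2$$
gives $\pi_2\ge i+2$. On the other hand, if $j<j'$ are successive positions
of the largest letter $i+1$ of $w$, then $p(j')=j$. So $s_{j+1}<s_{j'+1}$,
whence $s_j<s_{j'}$. The letters $i+1,\dots,n-1$ therefore occur in
increasing order in $\pi$. As $\pi_2$ is the first of them, $\pi_2=i+1$, a
contradiction.
\end{proof}

\section{An application to invariant polynomials}\label{invtsec}

Hersh deduced from her shelling that $R=k[x_1,\dots,x_{2n}]^{S_2\wr S_n}$ is
Cohen-Macaulay, by way of face rings and Reiner's transfer theorem in the
appendix to \cite{He2}. The conclusion is also a case of a later theorem of
Blum-Smith and Marques \cite{BM}, whose topological proof does not produce a
shelling. For completeness we derive it directly from Theorem
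\ref{shelling}. The method is that of Garsia and Stanton \cite{GS}, with
orbit sums in place of averages.

Write $x_A=\prod_{i\in A}x_i$. Every monomial is uniquely a product
$x_{A_1}\cdots x_{A_t}$ with
$\emptyset\ne A_1\subseteq\cdots\subseteq A_t\subseteq[2n]$. Its {\bf type}
is $a=(a_1,\dots,a_{2n})$, where $a_r$ counts the factors with $|A_i|=r$. Its
{\bf face} is the orbit of the chain formed by the distinct $A_i\ne[2n]$,
which has support $S(a)=\{r<2n:a_r>0\}$. Two monomials lie in the same orbit
exactly when they have the same type and face.

For $D(\mu)\subseteq S(a)$, let $m_{\mu,a}$ be the sum of the monomials of
type $a$ and face $F_\mu|_{S(a)}$. By Theorem \ref{shelling}, this lists each
orbit sum once, so the $m_{\mu,a}$ form a $k$-basis of $R$. Let
$m_\mu=m_{\mu,\delta}$, where $\delta=\delta(\mu)$ is the indicator vector of
$D(\mu)$, and let $e_1,\dots,e_{2n}$ be the elementary symmetric polynomials.

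\begin{thm}
Let $k$ be a field or $\mathbb Z$. Then the $m_\mu$ form a basis of $R$ as a
module over $k[e_1,\dots,e_{2n}]$. In particular, $R$ is Cohen-Macaulay.
\end{thm}

\begin{proof}
Call the sum of the squares of the exponents of a monomial its weight. For
arbitrary sets $A_1,\dots,A_t$, the weight of $x_{A_1}\cdots x_{A_t}$ is
$$\sum_{i,j}|A_i\cap A_j|\le\sum_{i,j}\min(|A_i|,|A_j|),$$
with equality exactly when the sets are nested.

For $D(\mu)\subseteq S(a)$, expand
$Q_{\mu,a}=m_\mu\prod_r e_r^{a_r-\delta_r}$. Each term is a product of
factors $x_A$, of which $a_r$ have $|A|=r$. The terms with nested sets give
the monomials of type $a$ whose face contains $F_\mu|_{D(\mu)}$. Each occurs
once, because nested sets of equal size coincide. All other terms have
smaller weight. Since $F_\mu$ is the first facet containing
$F_\mu|_{D(\mu)}$, the difference $Q_{\mu,a}-m_{\mu,a}$ is an integer
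combination of orbit sums $m_{\nu,a}$ with $F_\nu$ later than $F_\mu$, and of
orbit sums of the same degree and smaller weight.

Thus in each degree the $Q_{\mu,a}$ are related to the $m_{\mu,a}$ by a finite
unitriangular matrix, and they too form a $k$-basis of $R$. This is the first
assertion. The second follows, since a ring that is finite and free over a
polynomial ring over $k$ is Cohen-Macaulay.
\end{proof}

\end{document}
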